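\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\title{The two spectral sequences for strict units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Fung's two main results on spectral sequences for strict units. For the symmetric product spectral sequence of the sphere, one contracting homotopy replaces the calculations with Steinberg idempotents and Burnside rings. It shows that every row $t\geq 0$ of the $E_2$-page vanishes, at every prime; Fung's theorem is the row $t=0$. For $E_\infty$-$H\F_p$-algebras, we obtain the co-Koszul complex directly from the Adem relations.
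\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A unit of an ordinary commutative ring $R$ is the same thing as a homomorphism $\Z\to R^\times$. For an $E_\infty$-ring $R$ the units form a connective spectrum $gl_1R$, and a map from $H\Z$ to it is a unit with a good deal of extra structure.

\begin{defn}[Hopkins--Lurie]
The space of \emph{strict units} of $R$ is $\mathbb{G}_m(R)=\Map(H\Z,gl_1R)$.
\end{defn}

Fung \cite{Fun19} studied this space with two spectral sequences, and singled out one main result about each. We prove both.

\begin{enumerate}[(1)]
\item For a connected $E_\infty$-$H\F_p$-algebra, the $E_2$-page of the Goerss--Hopkins--Miller spectral sequence \cite{GH04} consists of unstable $\Ext$ groups over the Dyer--Lashof algebra. These groups are the cohomology of an explicit co-Koszul complex \cite[Thms.~2.13, 2.14]{Fun19}.

\item The symmetric products of the sphere filter $H\Z$, with layers $\Sigma^sL(s)$. After $p$-completion, the resulting spectral sequence $E_1^{s,t}=[\Sigma^tL(s),gl_1S^0]$ has $E_2^{s,0}=0$ for all $s$ \cite[Thms.~4.26, 4.34(b)]{Fun19}.
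\end{enumerate}

The existing proofs of (1) use Priddy's theory of Koszul algebras \cite{Pri70}. One shows that the Dyer--Lashof algebra is Koszul, computes its cohomology, and tracks instability through the bar construction as in Miller \cite{Mil78}. Powell \cite{Pow17} gives a related treatment at $p=2$, and Balderrama \cite{Bal21} derives such complexes from Koszul algebras over additive theories. We instead write down a free resolution and pair off its basis. The leading term argument is adapted from Priddy's proof that PBW algebras are Koszul (compare also Anick \cite{Ani86}), but the bar construction and Koszul duality are not needed.

The larger simplification concerns (2). Fung's proof uses the Mitchell--Priddy description of the $L(s)$ as Steinberg summands \cite{MP83}, the Segal conjecture for all elementary abelian groups \cite{AGM85}, and rank-by-rank calculations with units and norms in Burnside rings. Ours needs only that $L(s)$ is connective, and the Segal conjecture for the single group $C_p$. It also settles the rows $t>0$, which Fung left open.

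\begin{thm}\label{thm:main}
Let $p$ be any prime, and let $E$ be the $p$-completion of $gl_1S^0_p$. For every $t\geq0$ the complex
\[0\to[\Sigma^tL(0),E]\to[\Sigma^tL(1),E]\to[\Sigma^tL(2),E]\to\cdots\]
is exact. That is, $E_2^{s,t}=0$ for all $s,t\geq 0$.
\end{thm}

The closest later work is Carmeli's calculation $\mathbb{G}_m(S^0_p)\simeq\F_p^\times$ \cite{Car23}. It concerns the abutment rather than the $E_2$-page, and we do not use it. We do borrow his idea of comparing the multiplicative transfer with the Tate-valued Frobenius. What we add is that this comparison and the product on symmetric powers together contract the $E_1$-page. The product itself is classical, and we recall the resulting differential algebra structure on the $L(s)$ from lectures of Strickland. The additive analogue of Theorem~\ref{thm:main}, for cohomotopy, is due to Cathcart and Stroilova; see \cite[\S4.1]{Fun19}.

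\subsection*{Outline}
Section~\ref{sec:GHM} proves (1) at all primes, as Theorem~\ref{thm:koszul}. It ends with a counterexample to a conjecture of Fung about this complex. Section~\ref{sec:SP} proves Theorem~\ref{thm:main}. The two sections are independent. We do not revisit Fung's tables for truncated polynomial rings or his appendix.

\section{The $E_2$-page of the Goerss--Hopkins--Miller spectral sequence}\label{sec:GHM}

\subsection{The co-Koszul complex}
Let $\cR$ be the mod $p$ Dyer--Lashof algebra and $\cA$ the Steenrod algebra. We call the generators of $\cR$ \emph{letters}. A letter $q$ has a degree $|q|$, a \emph{height} $h(q)$, and a partner $\sigma(q)\in\cA$:
\[
\begin{array}{c|cccc}
 & q & |q| & h(q) & \sigma(q)\\ \hline
p=2 & Q^r\quad(r\geq0) & r & r & \Sq^{r+1}\\
p\text{ odd} & \beta^\epsilon Q^r\quad(r\geq\epsilon,\ \epsilon\in\{0,1\}) & 2r(p-1)-\epsilon & 2r & \beta^{1-\epsilon}P^r
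\end{array}
\]
We extend $|\cdot|$ additively and $\sigma$ multiplicatively to words.

Let $\cU$ be the category of non-negatively graded $\cR$-modules in which $qx=0$ whenever $h(q)\leq|x|$. Write $U(n)$ for the free object on a generator $\iota_n$ of degree $n$, and $B(n+1)\subseteq\cR$ for the annihilator of $\iota_n$. The groups $\Ext^*_\cU(\F_p,M)$ are the cohomology of $\Hom_\cR(P_\bullet,M)$, with maps of all degrees allowed. Here $P_\bullet$ may be any free resolution of $\F_p$ in $\cU$, since any two are chain homotopy equivalent.

\begin{defn}
A word $q_1\cdots q_\ell$ is \emph{$n$-active} if $h(q_i)>|q_{i+1}\cdots q_\ell|+n$ for all $i$. A pair $\beta^\delta Q^r\beta^\epsilon Q^s$ is \emph{allowable} if $r\leq ps-\epsilon$, and \emph{admissible} otherwise; at $p=2$ take $\delta=\epsilon=0$. A word is allowable, or admissible, if all its adjacent pairs are.
\end{defn}

A word that is not $n$-active kills $\iota_n$. Besides the Adem relations, we use two classical bases.
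\begin{enumerate}
\item[(B1)] The elements $I\iota_n$, with $I$ allowable and $n$-active, form a basis of $U(n)$. They span by the Adem relations, and they are independent in the indecomposables of the homology of a free $E_\infty$-algebra \cite[I.2, I.4]{CLM76}.
\item[(B2)] The elements $\sigma(J)$, with $J$ admissible, form the usual admissible basis of $\cA$ \cite{SE62}.
\end{enumerate}
By (B1), $B(n+1)$ is spanned by the allowable words whose excess $h(q_1)-|q_2\cdots q_\ell|$ is at most $n$.

Let $L(0)_n\subseteq\cA$ be the span of the $\sigma(J)$ with $J$ admissible, $0$-active and of degree $n$. As $n$ varies, these are the admissible monomials that do not end in a Bockstein, so $L(0)\cong\cA/\cA\beta$. Put
\[K^*(M)=\prod_{n\geq0}\Ann_{B(n+1)}M\otimes L(0)_n,\]
with cohomological degree the length of $J$.

\begin{thm}\label{thm:koszul}
$\Ext^*_\cU(\F_p,M)$ is the cohomology of $K^*(M)$ with respect to
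\[
d(x\otimes\theta)=\begin{cases}
\sum_r Q^rx\otimes\Sq^{r+1}\theta, & p=2,\\[2pt]
\sum_r\beta Q^rx\otimes P^r\theta-(-1)^{|x|}\sum_rQ^rx\otimes\beta P^r\theta, & p\text{ odd}.
\end{cases}
\]
\end{thm}

We abbreviate both formulas to $d(x\otimes\theta)=\sum_q e(q,|x|)\,qx\otimes\sigma(q)\theta$, where $e(q,|x|)$ is the displayed sign.

\subsection{The Adem relations}
The Adem relations of $\cR$ and $\cA$ are transposes of one another. This is well known \cite{Mil78,KL83}, but we check the form we need. For a two-letter word $w=w_1w_2$, let $\kappa(w)=-1$ if $w$ has the form $\beta Q^rQ^s$, and $\kappa(w)=1$ otherwise.

\begin{lem}\label{lem:adem}
There are scalars $c(u,v)$, for admissible pairs $u$ and allowable pairs $v$ with the same degree and the same number of Bocksteins, such that:
\begin{enumerate}[(a)]
\item $u=\sum_vc(u,v)\,v$ in $\cR$;
\item if $v$ is $0$-active, then $\kappa(v)\sigma(v)+\sum_uc(u,v)\kappa(u)\sigma(u)=0$ in $\cA$;
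\item if $c(u,v)\neq0$, then $|u_2|<|v_2|$, and $u$ is $n$-active whenever $v$ is.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(i,j)$ and $(k,l)$ be the superscripts of $u$ and $v$. All sums are subject to $i+j=k+l$, and $\binom{N}{m}=0$ unless $0\leq m\leq N$. At $p=2$, put $c=\binom{l-j-1}{2l-i}=\binom{l-j-1}{k-2j-1}$. The Adem relations are
\[Q^iQ^j=\sum c\,Q^kQ^l\quad(i>2j),\qquad \Sq^{k+1}\Sq^{l+1}=\sum c\,\Sq^{i+1}\Sq^{j+1}\quad(k\leq2l).\]
At odd $p$, put $N=(p-1)(l-j)$ and $m=k-pj$, so that $pl-i=N-m$, and put
\[a=(-1)^{k+j}\binom{N-1}{m},\qquad b=(-1)^{k+j}\binom{N-1}{m-1},\qquad g=(-1)^{k+j}\binom{N}{m}.\]
The Adem relations of \cite[I.1.1]{CLM76} and \cite{SE62} are then
\begin{align*}
Q^iQ^j&=\sum b\,Q^kQ^l\quad(i>pj), & Q^i\beta Q^j&=\sum(g\,\beta Q^kQ^l-a\,Q^k\beta Q^l)\quad(i\geq pj),\\
P^kP^l&=\sum a\,P^iP^j\quad(k<pl), & P^k\beta P^l&=\sum(g\,\beta P^iP^j-b\,P^i\beta P^j)\quad(k\leq pl),
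\end{align*}
together with the relations obtained by applying $\beta$ on the left. Define $c(u,v)$ by (a).

Consider a nonzero term in any of these relations. Either $l>j$, or the coefficient is $g$ and $l=j$. In both cases $|u_2|<|v_2|$ and $i\geq k$. Comparing the two entries of the binomial coefficient gives $j\geq k-l$ at $p=2$. At odd $p$ it gives $j\geq k-(p-1)l+\epsilon$, where $v_2=\beta^\epsilon Q^l$. Hence
\[h(u_2)\geq h(v_1)-|v_2|\qquad\text{and}\qquad h(u_1)-|u_2|\geq h(v_1)-|v_2|,\]
which proves (c). The same bound on $j$ shows that $j\geq1$ when $v$ is $0$-active. So no term ending in $\Sq^0$ or $P^0$ occurs in the relation for $\sigma(v)$, and that relation is (b).
\end{proof}

Define the \emph{moment} of a word $q_1\cdots q_\ell$ to be $\sum_i i\,|q_i|$.

\begin{cor}\label{cor:straighten}
\mbox{}
\begin{enumerate}[(a)]
\item A word that is not allowable is equal in $\cR$ to a combination of allowable words of the same length and degree, and of larger moment.
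\item If $w$ is $0$-active and not admissible, then $\sigma(w)$ is a combination of elements $\sigma(J)$, where $J$ is admissible and $0$-active, of the same length and degree as $w$, and of smaller moment.
\end{enumerate}
\end{cor}

\begin{proof}
Apply the lemma to one adjacent pair at a time. The moment changes strictly monotonically, and there are finitely many words of a given length and degree, so the process stops.
\end{proof}

\subsection{The resolution}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
\emph{$K^*(M)$ is a complex.} Let $x\otimes\sigma(J)\in K^*(M)$ and $n=|J|$. Then $qx=0$ unless $qJ$ is $0$-active, and in that case $\sigma(qJ)\in L(0)_{n+|q|}$ by Corollary~\ref{cor:straighten}(b). Also $B(n+|q|+1)$ kills $q\iota_n$, and therefore kills $qx$. Each factor of the product receives finitely many terms, so $d$ is well defined.

Let $\nu(w)$ be the number of Bocksteins in $w$. Summing over two-letter words, and using Lemma~\ref{lem:adem}(a),
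\begin{align*}
d^2(x\otimes\sigma(J))&=\sum_w(-1)^{\nu(w)|x|}\,wx\otimes\kappa(w)\sigma(w)\sigma(J)\\
&=\sum_{v\text{ allowable}}(-1)^{\nu(v)|x|}\,vx\otimes\Bigl(\kappa(v)\sigma(v)+\sum_uc(u,v)\kappa(u)\sigma(u)\Bigr)\sigma(J).
\end{align*}
If $v$ is $n$-active, the bracket vanishes by Lemma~\ref{lem:adem}(b). Otherwise $vx=0$.

\smallskip
\emph{It is represented by free objects.} Let $P_s\in\cU$ be free on generators $\iota_J$ of degree $|J|$, one for each admissible $0$-active word $J$ of length $s$. For $J'$ admissible and $qJ'$ $0$-active, use (B2) to write $\sigma(qJ')=\sum_J\gamma(qJ',J)\sigma(J)$. Define
\[\partial\iota_J=\sum_{q,J'}e(q,|J'|)\,\gamma(qJ',J)\,q\iota_{J'}.\]
The assignment $f\mapsto\sum_Jf(\iota_J)\otimes\sigma(J)$ identifies $\Hom_\cR(P_s,M)$ with $K^s(M)$. A map $f$ of degree $t$ satisfies $f(qy)=(-1)^{t|q|}qf(y)$, so $f\partial$ corresponds to $(-1)^tdf$. Taking $f$ to be the identity of $P_s$ shows that $\partial^2=0$. It remains to prove that $P_\bullet$ resolves $\F_p$.

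\smallskip
\emph{Exactness.} By (B1), $P_\bullet$ has a basis of elements $[I|J]=I\iota_J$, where $I$ is allowable, $J$ is admissible, and the word $IJ$ is $0$-active. The differential preserves the length and degree of $IJ$, so $P_\bullet$ is a sum of finite-dimensional complexes. The summand of length zero is $\F_p$. We show that those of length $\ell\geq1$ are acyclic.

Filter such a summand by the moment of $IJ$. By Corollary~\ref{cor:straighten}(b), every word $qJ'\neq J$ with $\gamma(qJ',J)\neq0$ has larger moment than $J$. By Corollary~\ref{cor:straighten}(a), rewriting a non-allowable $Iq$ also raises the moment. So the differential on the associated graded complex just moves the bar:
\[[I|qJ']\longmapsto\begin{cases}\pm[Iq|J'] & \text{if }Iq\text{ is allowable},\\ 0&\text{otherwise}.\end{cases}\]

This complex splits according to the word $IJ=q_1\cdots q_\ell$. Every adjacent pair is either allowable or admissible, and never both. Hence a word that occurs has a unique index $k\in\{1,\dots,\ell\}$ for which $q_1\cdots q_k$ is allowable and $q_k\cdots q_\ell$ is admissible. The bar can stand immediately before or immediately after $q_k$, and nowhere else. The differential carries the first of these two basis elements to the second, up to sign. So the associated graded complex is acyclic, and hence so is the summand.
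\end{proof}

\begin{rem}
Here is how our conventions compare with those of \cite{Fun19}.
\begin{enumerate}[(a)]
\item Fung places $L(0)$ in the algebra given by the Adem relations with $\Sq^0$, or $P^0$, set to zero. These terms never arise above, so the complex is the same. We have made the Koszul sign in $d$ explicit.
\item The inequalities defining $L(0)$ are printed there as weak ones. They must be strict for the stated isomorphism $L(0)\cong\cA/\cA\beta$ to hold, and $B(n+1)$ must match the instability condition. We have written them accordingly.
\item At odd primes one may instead define instability using $h(\beta^\epsilon Q^r)=2r-\epsilon$, and the proof is unchanged. Then (B1) is the basis of the free allowable module on a class of degree $n+1$ \cite[I.2]{CLM76}. The two height inequalities in Lemma~\ref{lem:adem} persist, because $u$ and $v$ have equally many Bocksteins and $u_1$ has one only if $v_1$ does.
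\end{enumerate}
\end{rem}

\subsection{An example}
For the polynomial ring $\F_2[u]$ with $|u|=2$, the differential is $u^n\otimes\theta\mapsto u^{2n}\otimes\Sq^{2n+1}\theta$. This led Fung to conjecture that $\ker\Sq^{8k+1}=\im\Sq^{4k+1}$ in $\cA/\cA\Sq^1$ in degrees at most $8k+1$ \cite[Conj.~3.15]{Fun19}.

\begin{prop}
The conjecture fails for $k=127$, in degree $1016$.
\end{prop}

\begin{proof}
Let $\theta_s=\Sq^{2^{s+2}}\cdots\Sq^{16}\Sq^8$, with $s$ factors. The Adem relation
\[\Sq^{2m-j}\Sq^m=\sum_{l=1}^{j-1}\binom{l-1}{2l-j}\Sq^{2m-j+l}\Sq^{m-l},\]
with $m=2^{s+2}$, shows by induction on $s$ that $\Sq^{2^{s+3}-j}\theta_s=0$ for $1\leq j\leq s$. So $\theta_7$, which has degree $1016$, is killed by $\Sq^{1017}$. Now $\Sq^1$ kills the image of $\Sq^{509}$, whereas $\Sq^1\theta_7=\Sq^{513}\Sq^{256}\cdots\Sq^8$ is nonzero in $\cA/\cA\Sq^1$.
\end{proof}

\section{The symmetric product filtration and the units of the sphere}\label{sec:SP}

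Let $X_s=\SP^{p^s}(S^0)$, with $X_s=*$ for $s<0$, so that $X_0=S^0$ and the colimit is $H\Z$. In this section $L(s)$ denotes the spectrum $\Sigma^{-s}(X_s/X_{s-1})$. The connecting maps $\delta_s\colon L(s+1)\to L(s)$ induce the differential on $E_1^{s,t}=[\Sigma^tL(s),E]$. In particular there is a fiber sequence
\[L(1)\xrightarrow{\delta_0}S^0\to X_1.\]

Our targets $E$ are $p$-complete, so we may $p$-complete the sources. Then each $L(s)$ is connective. Indeed, by Nakaoka \cite{Nak58}, the mod $p$ cohomology of $X_s/X_{s-1}$ has as a basis the admissible monomials of length $s$ in $\cA/\cA\beta$, and these have degree at least $s$.

\subsection{A contracting homotopy}
Write $F(Y,E)$ for the connective cover of the spectrum of maps from $Y$ to $E$. The next proposition reduces the whole $E_1$-page to its first differential.

\begin{prop}\label{prop:contract}
Let $E$ be a connective $p$-complete spectrum. Suppose that the map of spectra $\delta_0^*\colon E\to F(L(1),E)$ has a left inverse $\rho$. Then $E_2^{s,t}=0$ for all $s,t\geq0$.
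\end{prop}

\begin{proof}
The formula $(\sum_ix_i)\wedge(\sum_jy_j)\mapsto\sum_{i,j}x_i\wedge y_j$ defines products $X_1\wedge X_s\to X_{s+1}$. They are strictly compatible as $s$ varies, and restrict on $X_0\wedge X_s$ to the inclusions. Put $W_s=(X_0\wedge X_s)\cup(X_1\wedge X_{s-1})$, where smash products, unions and quotients are derived. The product is then a map of triples
\[(X_1\wedge X_s,\ W_s,\ W_{s-1})\to(X_{s+1},\ X_s,\ X_{s-1}).\]
The successive quotients of the first triple are
\[\Sigma^{s+1}L(1)\wedge L(s)\qquad\text{and}\qquad\Sigma^s\bigl(L(s)\vee(L(1)\wedge L(s-1))\bigr),\]
and its connecting map has components $\pm\delta_0\wedge1$ and $\pm1\wedge\delta_{s-1}$. We therefore get maps $\mu_s\colon L(1)\wedge L(s)\to L(s+1)$ satisfying the Leibniz rule
\[\delta_s\mu_s=\pm(\delta_0\wedge1)\pm\mu_{s-1}(1\wedge\delta_{s-1}).\]
For $s=0$ the last term is absent.

For connective $Y$, the left inverse gives a homomorphism
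\[\rho\colon[L(1)\wedge Y,E]=[Y,F(L(1),E)]\to[Y,E].\]
It is natural in $Y$ and sends $x\circ(\delta_0\wedge1)$ to $x$. Let $x\in[\Sigma^tL(s),E]$ with $t\geq0$. Compose the Leibniz rule with $x$ and apply $\rho$. Since $\Sigma^tL(s)$ and $\Sigma^tL(s-1)$ are connective, naturality gives
\[\rho(x\,\delta_s\,\mu_s)=\pm x\pm\rho(x\,\mu_{s-1})\,\delta_{s-1}.\]
If $x\delta_s=0$, this exhibits $x$ as a boundary.
\end{proof}

\subsection{The transfer}
Let $\mathcal{C}$ be the little $\infty$-cubes operad, and take $\mathcal{C}(p)/C_p$ as a model of $BC_p$. The transfer $\tr\colon\Sigma^\infty_+BC_p\to S^0$ is adjoint to the map $BC_p\to QS^0$ given by $z\mapsto z(1,\dots,1)$. Let $c\colon\Sigma^\infty_+BC_p\to S^0$ be induced by $BC_p\to*$, and put
\[\tau=\tr-p\,c.\]

\begin{lem}\label{lem:lift}
The map $\tau$ factors through $\delta_0\colon L(1)\to S^0$.
\end{lem}

\begin{proof}
A little $n$-cube determines a collapse map $S^n\to S^n$. Given $p$ cubes, disjoint or not, the sum of their collapse maps is a map $S^n\to\SP^p(S^n)$ that does not depend on their order. For a configuration $z$ of disjoint cubes, this sum is $z(1,\dots,1)$ followed by $S^n\subseteq\SP^p(S^n)$.

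Now expand each cube linearly to the whole cube. This is compatible with increasing $n$, and it deforms $BC_p\to QS^0\to\Omega^\infty X_1$ to a constant map in the component of $p$. So $\tr$ and $p\,c$ become homotopic in $X_1$, and $\tau$ lifts to the fiber $L(1)$.
\end{proof}

\subsection{Calculation in the units}
Let $R=S^0_p$ with the trivial $C_p$-action, and let $G=gl_1R$. We use the following facts about the Tate construction.
\begin{enumerate}
\item[(T1)] There is a natural map of spectra $\Delta\colon X\to(X^{\wedge p})^{tC_p}$, the Tate diagonal, which is the unit map for $X=S^0$ \cite[\S III.1]{NS18}.
\item[(T2)] The maps $R\to R^{hC_p}\to R^{tC_p}$ are $E_\infty$-ring maps \cite[\S I.3]{NS18}, and their composite is an equivalence. The latter is the Segal conjecture for $C_p$, due to Lin \cite{Lin80} and Gunawardena \cite{Gun80}.
\end{enumerate}
Since $gl_1$ preserves limits as a functor to connective spectra, (T2) gives a map
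\[\psi\colon F(\Sigma^\infty_+BC_p,G)\simeq gl_1(R^{hC_p})\to gl_1(R^{tC_p})\simeq G\]
with $\psi c^*\simeq1$. The next lemma is the comparison underlying \cite{Car23}.

\begin{lem}\label{lem:frob}
The map $\psi\tau^*\colon G\to G$ induces multiplication by $1-p$ on homotopy groups.
\end{lem}

\begin{proof}
It suffices to show that $\Omega^\infty(\psi\,\tr^*)$ is homotopic to the identity. By naturality of the operad action, $\tr^*$ sends $x\in\Omega^\infty G$ to the map $z\mapsto z(x,\dots,x)$. The operad acts on $\Omega^\infty G$ by multiplication in $R$. So $\Omega^\infty(\psi\,\tr^*)$ is the restriction to the units of
\[\Omega^\infty R\xrightarrow{x\mapsto x^{\wedge p}}\Omega^\infty(R^{\wedge p})^{hC_p}\to\Omega^\infty(R^{\wedge p})^{tC_p}\xrightarrow{\text{mult}}\Omega^\infty R^{tC_p}\simeq\Omega^\infty R.\]
The first two arrows are defined naturally for every spectrum $X$ in place of $R$. By the Yoneda lemma, a natural transformation out of $\Omega^\infty=\Map(S^0,-)$ is determined by its value on $1\in\Omega^\infty S^0$. So their composite is $\Omega^\infty\Delta$, by (T1).

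Thus the displayed map comes from a map of spectra $R\to R$ that sends $1$ to $1$. Since $R=S^0_p$, such a map is homotopic to the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\pi_0G=(1+p\Z_p)\times\F_p^\times$, and the higher homotopy groups of $G$ are finite $p$-groups. Hence $G\simeq E\times H\F_p^\times$. Let $i\colon E\to G$ and $r\colon G\to E$ be the inclusion and projection. By Lemma~\ref{lem:frob}, the composite
\[E\xrightarrow{\tau^*}F(\Sigma^\infty_+BC_p,E)\xrightarrow{r\psi i_*}E\]
induces multiplication by $1-p$ on $\pi_*E$, so it is an equivalence. By Lemma~\ref{lem:lift}, it factors through $\delta_0^*\colon E\to F(L(1),E)$. So $\delta_0^*$ has a left inverse, and Proposition~\ref{prop:contract} applies.
\end{proof}

\begin{rem}
On the way to his theorem, Fung treats the analogous filtration of $H\Z/p$, with layers $\Sigma^sM(s)$, and reports a nonzero group $E_2^{2,0}$ \cite[Thms.~4.27, 4.34(a)]{Fun19}. This auxiliary statement needs correcting: the group is zero. That filtration consists of the cones on the $p$-fold diagonals $X_{s-1}\to X_s$ \cite{MP83}. Multiplication by $X_1$ commutes with the diagonals and the $M(s)$ are connective, so the proof of Proposition~\ref{prop:contract} applies unchanged.

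The extra factor of $p$ in Fung's odd-primary calculation comes from taking the norm from the line in $\F_p^2$ fixed by the Borel subgroup. For the other coordinate line, his formula for the Steinberg idempotent gives, in his notation, $a+bx\mapsto((a+pb)/a^p)^{1/(p+1)}$. This map is onto $1+p\Z_p$.
\end{rem}

\end{document}
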